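\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\title[Semi-continuity of minimal log discrepancies]
{An elementary proof of Nakamura's semi-continuity theorem for minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\mbN}{\mathbb{N}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbD}{\mathbb{D}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfA}{\mathfrak{A}}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

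\begin{document}
\begin{abstract}
We give a short proof of Nakamura's theorem that minimal log discrepancies are lower semi-continuous on a variety admitting a crepant resolution by a smooth Deligne-Mumford stack.
Twisted jet stacks and motivic integration are replaced by the chain rule in a single orbifold chart.
\end{abstract}

\maketitle

\section{Introduction}
Minimal log discrepancies (mld's) measure the singularities that occur in the minimal model program.
By a theorem of Shokurov \cite{Sho}, flips terminate provided that mld's satisfy the ascending chain condition and the following conjecture of Ambro \cite{Amb}.

\begin{conj}[LSC conjecture]\label{conj:LSC}
For every log pair $(X,\Delta)$, the value $\mld_x(X,\Delta)$ is a lower semi-continuous function of the closed point $x\in X$.
\end{conj}

Ambro settled the cases of dimension at most three and of toric pairs.
Jet schemes led to proofs for smooth varieties \cite{EMY} and for local complete intersections \cite{EM}.
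Nakamura \cite{Nak} then treated varieties with a \textit{crepant resolution in the category of Deligne-Mumford stacks}, that is, a proper birational morphism $f\colon\mcX\to X$ from a smooth Deligne-Mumford stack with $K_{\mcX/X}=0$.
These include all varieties with quotient singularities.
The purpose of this paper is to give an elementary proof of his result.

\begin{thm}[{\cite[Theorem 1.2]{Nak}}]\label{thm:main}
Suppose that a normal $\mbQ$-Gorenstein variety $X$ admits a crepant resolution in the category of Deligne-Mumford stacks, and let $\Delta$ be an effective $\mbR$-Cartier divisor on $X$.
\begin{itemize}
\item[(i)] For every $\mbR$-ideal sheaf $\mfa$ on $X$, the function $x\mapsto\mld_x(X,\Delta,\mfa)$ is lower semi-continuous on the closed points of $X$.
\item[(ii)] For every closed point $x\in X$, every variety $T$ and every $\mbR$-ideal sheaf $\mfA$ on $X\times T$, the function $p\mapsto\mld_x(X,\Delta,\mfA_p)$ is lower semi-continuous on the closed points of $T$.
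\end{itemize}
In particular, Conjecture \ref{conj:LSC} is true for all log pairs on $X$.
\end{thm}

The original proof starts from the expression of mld's as dimensions of motivic integrals on the singular variety $X$ \cite{EMY}.
It moves these integrals to $\mcX$ by Yasuda's transformation rule \cite{Yas}, and it constructs relative twisted jet stacks in order to let them vary in a family.
Later work has gone further by related methods.
Nakamura and Shibata \cite{NS1}, \cite{NS2} proved Conjecture \ref{conj:LSC} for hyperquotient singularities using arc spaces of $\mbC[t]$-schemes.
A recent preprint of Landi \cite{Lan} treats the whole conjecture by carrying Nakamura's strategy over to motivic integration on Artin stacks.
According to \cite{GNS}, a proof of the whole conjecture has also been announced by J.~Liu; we have not seen that preprint.

Our proof uses no motivic integration, no change of variables theorem and no previously known case of the conjecture.
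Its inputs are log resolutions, the local quotient structure of Deligne-Mumford stacks, and basic complex analytic geometry.
The idea is that a family of arcs on $X$ can be written in two ways,
\[
\pi(t^{w_1}u_1,\dots,t^{w_d}u_d)=\rho(t^{k_1}c_1,\dots,t^{k_d}c_d),
\]
where $\pi$ is a linear chart of $\mcX$ and $\rho$ is a log resolution.
Pulling back a volume form through both sides gives one identity between orders of Jacobians (Lemma \ref{lem:jac}).
Read in one direction, it turns a divisor of small log discrepancy into a large set of polynomials $u$.
Read in the other direction, it turns a large set of polynomials into an upper bound for the mld.
Since $f$ is proper, a limit can be taken inside one chart, and there the dimension of the set cannot drop.

Several ingredients are borrowed.
The combination of rescaling jets with semi-continuity of fiber dimension comes from Musta\c{t}\u{a} \cite{Mus} and is also used in \cite{EMY} and \cite{Nak}.
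The substitution $x_i=t^{w_i}u_i$ is due to Denef and Loeser \cite{DL2} and was applied to mld's in \cite{NS1}.
Lemmas \ref{lem:tojets} and \ref{lem:fromjets} are a weak orbifold form of the correspondence between divisors and contact loci in \cite{ELM} and \cite{Zhu}.
The linearization in Lemma \ref{lem:tojets} also underlies the change of variables formula \cite{DL1}, and de Fernex and Docampo \cite{dFD} compute discrepancies from differentials on arc spaces.
What we add is that two tangent space estimates in one chart suffice for Theorem \ref{thm:main}.

Section \ref{sec:pre} sets up the two kinds of coordinates and proves the Jacobian identity.
Section \ref{sec:LSC} contains the two estimates and the proof of Theorem \ref{thm:main}.

\subsection*{Notation and convention}
The ground field is $\mbC$, and $\mbN=\{0,1,2,\dots\}$.
\begin{itemize}
\item Varieties are irreducible, stacks are separated, and points are closed points.
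\item We fix $f\colon\mcX\to X$ as in Theorem \ref{thm:main}. We put $d:=\dim X$ and omit the trivial case $d=0$. We also fix $\ell\ge1$ such that $\ell K_X$ is Cartier.
\item Semi-continuity of mld's refers to the Zariski topology. Limits and germs refer to the Euclidean topology.
\item For an ideal sheaf or a subset of $X\times T$, the subscript $p$ denotes the restriction to $X\times\{p\}=X$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}
\subsection{Minimal log discrepancies}\label{subsec:mld}
An \textit{$\mbR$-ideal sheaf} is a formal product $\mfa=\prod_{j=1}^s\mfa_j^{r_j}$ of ideal sheaves with real exponents $r_j>0$.
For a prime divisor $E$ on a normal birational model $\rho\colon X'\to X$, put
\[
a_E(X,\Delta,\mfa):=1+\ord_E\bigl(K_{X'}-\rho^*(K_X+\Delta)\bigr)-\sum_{j=1}^sr_j\ord_E\mfa_j .
\]
For a closed subset $\emptyset\ne Z\subsetneq X$, the \textit{minimal log discrepancy} $\mld_Z(X,\Delta,\mfa)$ is the infimum of these numbers over all $E$ with $\rho(E)\subset Z$.
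As usual, it is $-\infty$ if some $\mfa_j$ is zero or if the infimum is negative; the latter is automatic when $d\ge2$.
We omit $\Delta$ or $\mfa$ when it is trivial.

Assume that all $\mfa_j$ are non-zero, and let $\mfa_0$ be an ideal sheaf with zero locus $Z$.
A \textit{log resolution} of $\mfa_0,\dots,\mfa_s$ is a proper birational morphism $\rho\colon X'\to X$ from a smooth variety, with a simple normal crossing divisor $D=\sum_{i\in I}D_i$, such that $\rho$ is an open immersion outside $D$ and
\[
K_{X'/X}=\sum_i(a_i-1)D_i,\qquad
\mfa_j\mcO_{X'}=\mcO_{X'}\Bigl(-\sum_im_{ij}D_i\Bigr)\quad(0\le j\le s).
\]
The $D_i$ are smooth, but we allow them to be disconnected.
For $k\in\mbN^I$, set
\[
a(k):=\sum_ik_ia_i,\qquad m_j(k):=\sum_ik_im_{ij}.
\]
We call $k$ \textit{admissible} if $m_0(k)\ge1$ and $\bigcap_{k_i>0}D_i\ne\emptyset$.
The standard computation of mld's on a log resolution reads
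\begin{equation}\label{eq:mld}
\mld_Z(X,\mfa)=\inf_{k\ \mathrm{admissible}}\Bigl\{a(k)-\sum_{j=1}^sr_jm_j(k)\Bigr\}.
\end{equation}
Indeed, if $E$ has center in $Z$, then $k=(\ord_ED_i)_i$ is admissible, and $a_E(X,\mfa)$ exceeds the term in braces by $a_E(X',D)\ge0$ (see \cite[Corollary 2.31]{KM}).
Conversely, every primitive admissible $k$ comes from a divisor $E$ with $a_E(X',D)=0$, obtained by the blow-up with weights $k_i$ of a component of $\bigcap_{k_i>0}D_i$.
Multiples of $k$ affect the infimum only if some term is negative, and then both sides are $-\infty$.

Every point of $X'$ is the center of an \textit{adapted polydisc} $P$.
By this we mean a coordinate polydisc such that, after renumbering, the $D_i$ meeting $P$ are $D_1,\dots,D_h$, and $D_i\cap P=\{z_i=0\}$.
If $k$ is supported in $\{1,\dots,h\}$ and $c\in\mbC^d$, we write
\[
t^kc:=(t^{k_1}c_1,\dots,t^{k_h}c_h,c_{h+1},\dots,c_d).
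\]

\subsection{Charts of Deligne-Mumford stacks}\label{subsec:chart}
Let $U\subset X$ be a dense Zariski open subset over which $f$ is an isomorphism.
The stack $\mcX$ has a coarse moduli space $Y$ \cite{KeM}, which is proper over $X$ and isomorphic to $X$ over $U$.
We regard $Y$ as a complex space.
\'Etale locally on $Y$, the stack is the quotient of a smooth scheme by a finite group \cite[Lemma 2.2.3]{AV}, and a finite group action is linear in suitable holomorphic coordinates at a fixed point \cite{Car}.
Hence every $y\in Y$ has an open neighborhood $B/G$, where $B\subset\mbC^d$ is a ball around $0$, the group $G\subset\mathrm{U}(d)$ is finite, and $0$ maps to $y$.

We call $B/G$ a \textit{chart centered at $y$}, and we write $\pi\colon B\to X$ for the induced $G$-invariant map.
Since $B\to\mcX$ is \'etale and $f$ is birational and crepant, the following hold.
\begin{itemize}
\item The set $\pi^{-1}(U)$ is dense in $B$, and $G$ acts freely on it. On this set $\pi$ is a local isomorphism.
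\item The pullback by $\pi$ of a local generator of $\mcO_X(\ell K_X)$ is a local generator of $\mcO_B(\ell K_B)$.
\end{itemize}
The stack will not appear again.

The next lemma lets us lift a family of arcs either to $Y$ or to a log resolution.
We denote by $\mbD$ a disc around $0$ with coordinate $t$.

\begin{lem}\label{lem:lift}
Let $V\to X$ be a proper holomorphic map which is an isomorphism over a dense Zariski open set $U'\subset X$.
Let $S$ be a connected complex manifold, and let $\Gamma\colon S\times\mbD\to X$ be a holomorphic map with Zariski dense image.
Then, for $\sigma$ in a dense open subset of $S$, the germ of $\Gamma$ at $(\sigma,0)$ lifts holomorphically to $V$ and maps $\{t\ne0\}$ into $U'$.
\end{lem}

\begin{proof}
The analytic set $\Gamma^{-1}(X\setminus U')$ is nowhere dense.
The lift defined on its complement is a meromorphic map on $S\times\mbD$, because $V\to X$ is proper.
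Its indeterminacy locus has codimension at least two (see \cite[Chapter 4]{Fis}).
Take $(\sigma,0)$ outside this locus and outside all irreducible components of $\Gamma^{-1}(X\setminus U')$ other than $S\times\{0\}$.
\end{proof}

\subsection{Contact loci in a chart}\label{subsec:contact}
Let $B/G$ be a chart.
For each $g\in G$, we fix unitary coordinates $x_1,\dots,x_d$ in which
\[
g=\diag\bigl(e^{2\pi\sqrt{-1}\,w_1},\dots,e^{2\pi\sqrt{-1}\,w_d}\bigr),\qquad 0\le w_i<1 .
\]
The following notation depends on $g$.
Put $|w|:=\sum_iw_i$ and $t^wv:=(t^{w_1}v_1,\dots,t^{w_d}v_d)$ for $v\in\mbC^d$.
All powers are taken with the same branch of $\log t$, and the value at $t=0$ is the limit.
Changing the branch multiplies $t^wv$ by a power of $g$.
Therefore $(v,t)\mapsto\pi(t^wv)$ is single-valued on the open set $\{t^wv\in B\}$.
It is continuous, and holomorphic for $t\ne0$, so it is holomorphic everywhere.

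For a holomorphic germ $u\colon(\mbC,0)\to\mbC^d$, put $b(u):=\lim_{t\to0}t^wu(t)$.
If $b(u)\in B$, we obtain a holomorphic arc on $X$,
\[
\gamma_u(t):=\pi\bigl(t^wu(t)\bigr).
\]
Let $\mfa_0,\dots,\mfa_s$ be ideal sheaves on $X$, let $m=(m_0,\dots,m_s)\in\mbN^{s+1}$ with $m_0\ge1$, and put $n:=\max_jm_j$.
Let $J$ be the vector space of $d$-tuples of polynomials of degree at most $n$, which we identify with $(\mbC[t]/(t^{n+1}))^d$.
In the open set $\Omega:=\{u\in J\mid b(u)\in B\}$, we define the \textit{contact locus}
\[
C_{g,m}:=\{u\in\Omega\mid\ord_t\gamma_u^*\mfa_j\ge m_j\text{ for }0\le j\le s\}.
\]
It has three elementary properties.

\begin{itemize}
\item[(C1)] Since $\pi(t^wv)$ is holomorphic in $(v,t)$, whether a germ $u$ satisfies these inequalities depends only on $u$ modulo $t^n$.
In particular, $C_{g,m}$ is stable under translation by $t^n\mbC^d$.

\item[(C2)] The set $C_{g,m}$ is closed and analytic in $\Omega$.
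More generally, for ideal sheaves $\mfA_0,\dots,\mfA_s$ on $X\times T$, the contact loci of $\mfA_{0,p},\dots,\mfA_{s,p}$ are the fibers of a closed analytic subset of $\Omega\times T$.
Its local equations are the first $m_j$ Taylor coefficients in $t$ of $F(\gamma_u(t),p)$, where $F$ runs over local generators of $\mfA_j$.

\item[(C3)] For a real number $\lambda>0$, put $(\lambda\cdot u)(t):=\lambda^wu(\lambda t)$.
This linear automorphism of $J$ preserves $b$ and $C_{g,m}$, because it replaces $\gamma_u(t)$ by $\gamma_u(\lambda t)$.
As $\lambda\to0$, the point $\lambda\cdot u$ tends to the constant tuple $b(u)$.
\end{itemize}

\subsection{The Jacobian identity}
Fix a chart $B/G$, an element $g\in G$, an adapted polydisc $P$ in a log resolution $\rho\colon X'\to X$, and $k\in\mbN^I$ supported in $\{1,\dots,h\}$.

\begin{lem}\label{lem:jac}
Let $u(\sigma,t)$ and $c(\sigma,t)$ be $\mbC^d$-valued holomorphic germs at the origin of $\mbC^d\times\mbC$ such that $t^wu\in B$, $t^kc\in P$ and
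\[
\pi(t^wu)=\rho(t^kc).
\]
Assume that $c_1,\dots,c_h$ are units, and that the common value is a smooth point of $X$ for $t\ne0$.
Then
\[
|w|+\ord_t\det\frac{\partial u}{\partial\sigma}(0,t)
=a(k)+\ord_t\det\frac{\partial c}{\partial\sigma}(0,t).
\]
\end{lem}

\begin{proof}
Let $\omega$ generate $\mcO_X(\ell K_X)$ near the image of the origin.
Up to units,
\[
\pi^*\omega=(dx_1\wedge\dots\wedge dx_d)^{\otimes\ell},\qquad
\rho^*\omega=\prod_{i=1}^hz_i^{\ell(a_i-1)}\,(dz_1\wedge\dots\wedge dz_d)^{\otimes\ell}.
\]
For fixed $t\ne0$, pull $\omega$ back to the $\sigma$-space in the two ways and take absolute values.
By the chain rule, the functions
\[
|t|^{|w|}\,\Bigl|\det\frac{\partial u}{\partial\sigma}\Bigr|
\qquad\text{and}\qquad
|t|^{\sum_ik_i(a_i-1)}\,|t|^{\sum_ik_i}\,\Bigl|\det\frac{\partial c}{\partial\sigma}\Bigr|
\]
agree up to a factor bounded away from $0$ and $\infty$.
Put $\sigma=0$ and let $t\to0$.
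\end{proof}

\section{Lower semi-continuity on varieties with a crepant resolution}\label{sec:LSC}
\subsection{Minimal log discrepancies and contact loci}
Let $Z$ and the non-zero ideal sheaves $\mfa_0,\dots,\mfa_s$ be as in Section \ref{subsec:mld}, and fix a log resolution $\rho\colon X'\to X$ of them.
We write $\codim_uC_{g,m}:=\dim J-\dim_uC_{g,m}$.
Both lemmas below use the equality
\begin{equation}\label{eq:length}
\dim_{\mbC}\bigl(\mbC[[t]]^d/A\,\mbC[[t]]^d\bigr)=\ord_t\det A
\end{equation}
for a $d\times d$ matrix $A$ over $\mbC[[t]]$, which follows from the Smith normal form.

\begin{lem}\label{lem:tojets}
Let $k$ be admissible, and put $m_j:=m_j(k)$.
Then there is a point $y\in Y$ over $Z$ with the following property.
For every chart $B/G$ containing $y$, there are $g\in G$ and $u\in C_{g,m}$ such that $b(u)$ maps to $y$ and
\[
\codim_uC_{g,m}\le a(k)-|w|.
\]
\end{lem}

\begin{proof}
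Take an adapted polydisc $P$ centered at a point of $\bigcap_{k_i>0}D_i$, and put
\[
\Gamma(c,t):=\rho(t^kc)\qquad(c\in P,\ |t|<1).
\]
This map has Zariski dense image, and $\Gamma^*\mfa_j\subset(t^{m_j})$ for all $j$.
By Lemma \ref{lem:lift}, there is $c^0\in P\setminus D$ such that the germ of $\Gamma$ at $(c^0,0)$ lifts to $Y$ and maps $\{t\ne0\}$ into $U$.
Let $y$ be the value of the lift at $(c^0,0)$.
It lies over $Z$ since $m_0\ge1$.

Let $B/G$ be a chart containing $y$.
The map $B\to B/G$ is an unramified $G$-covering over $U$.
The product of a small ball around $c^0$ and a small punctured disc has fundamental group $\mbZ$.
On this product, $\Gamma$ therefore lifts to a multivalued map $\varphi$ to $B$, whose monodromy around $t=0$ is some $g\in G$.
In the coordinates attached to $g$, the functions $H_i:=t^{-w_i}\varphi_i$ are single-valued.
They are $O(|t|^{-w_i})$ with $w_i<1$, so they extend holomorphically across $t=0$.
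Thus
\[
\pi\bigl(t^wH(c,t)\bigr)=\rho(t^kc),
\]
and $\lim_{t\to0}t^wH(c^0,t)$ is a point of $B$ over $y$.
Put $A(t):=\frac{\partial H}{\partial c}(c^0,t)$.
Lemma \ref{lem:jac}, applied with $c=c^0+\sigma$, gives
\[
\ord_t\det A=a(k)-|w|.
\]

Now substitute polynomials for $c$.
For $\xi\in J$ near $0$, put
\[
\Phi(\xi):=H\bigl(c^0+\xi(t),t\bigr)\bmod t^{n+1}\ \in J .
\]
By (C1) and the inclusions $\Gamma^*\mfa_j\subset(t^{m_j})$, the holomorphic map $\Phi$ takes values in $C_{g,m}$.
Its differential at $0$ is multiplication by $A$ on $(\mbC[t]/(t^{n+1}))^d$.
By \eqref{eq:length}, this has corank at most $a(k)-|w|$.
The dimension of $C_{g,m}$ at $u:=\Phi(0)$ is at least the rank of this differential, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:fromjets}
Let $B/G$ be a chart, $g\in G$, and $m\in\mbN^{s+1}$ with $m_0\ge1$.
If $C_{g,m}$ has codimension $e$ at one of its points, then
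\[
\mld_Z(X,\mfa)\le|w|+e-\sum_{j=1}^sr_jm_j .
\]
\end{lem}

\begin{proof}
Take a small connected open subset $S\subset C_{g,m}$ which is a manifold of codimension $e$ in $J$, and consider $\Gamma(u,t):=\gamma_u(t)$ on $S\times\mbD$ for a small disc $\mbD$.
By (C1), if $u\in S$, then $u+t^nv\in S$ for all small $v\in\mbC^d$.
For fixed $t\ne0$, the points $t^w(u(t)+t^nv)$ fill an open subset of $B$.
Hence $\Gamma$ has Zariski dense image.

By Lemma \ref{lem:lift}, there is $u^0\in S$ such that the germ of $\Gamma$ at $(u^0,0)$ lifts to $X'$ and maps $\{t\ne0\}$ into the smooth open set $X\setminus\rho(D)$.
Take an adapted polydisc centered at the value of the lift at $(u^0,0)$.
The coordinates $z_1,\dots,z_h$ of the lift vanish only along $t=0$.
So the lift has the form $t^kc(u,t)$, where $k$ is supported in $\{1,\dots,h\}$ and $c_1,\dots,c_h$ are units.
It follows that
\begin{equation}\label{eq:orders}
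m_j(k)=\ord_t\gamma_{u^0}^*\mfa_j\ge m_j\qquad(0\le j\le s).
\end{equation}
In particular, $k$ is admissible.

Let $L\subset\mbC[[t]]^d$ be the $\mbC[[t]]$-submodule generated by the tangent space $T_{u^0}S\subset J$.
This tangent space contains $t^n\mbC^d$, so $L$ contains $t^n\mbC[[t]]^d$.
Hence $L$ is free of rank $d$, and the vector space $\mbC[[t]]^d/L$ is a quotient of $J/T_{u^0}S$.
By Nakayama's lemma, $L$ has a basis $\xi_1,\dots,\xi_d$ contained in $T_{u^0}S$, and \eqref{eq:length} gives
\[
\ord_t\det(\xi_1,\dots,\xi_d)\le e .
\]
Choose a holomorphic germ $(\mbC^d,0)\to(S,u^0)$ whose partial derivatives at $0$ are $\xi_1,\dots,\xi_d$, and apply Lemma \ref{lem:jac} to the pullbacks of $u$ and $c$.
Since $\det(\partial c/\partial\sigma)$ is holomorphic, we get $a(k)\le|w|+e$.
The assertion now follows from \eqref{eq:mld} and \eqref{eq:orders}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
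Both parts of the theorem follow from the next statement, which is the case of a product family in \cite[Theorem 3.2]{Nak}.

\begin{thm}\label{thm:general}
Let $T$ be a variety and $\mfA=\prod_{j=1}^s\mfA_j^{r_j}$ an $\mbR$-ideal sheaf on $X\times T$.
Let $W\subset X\times T$ be a closed subset, proper over $T$, with $\emptyset\ne W_p\subsetneq X$ for all $p$.
Then $\mu(p):=\mld_{W_p}(X,\mfA_p)$ is lower semi-continuous on $T$.
\end{thm}

Let $\mfA_0$ be the ideal sheaf of $W$.
We need the usual generic smoothness argument (compare \cite[Lemma 3.3]{Nak}).

\begin{lem}\label{lem:generic}
Assume that all $\mfA_j$ are non-zero.
Then, for $p$ in a dense Zariski open set $T^\circ\subset T$, the ideal sheaves $\mfA_{0,p},\dots,\mfA_{s,p}$ are non-zero and have a log resolution for which the index set $I$, the numbers $a_i$ and $m_{ij}$, and the set of admissible vectors do not depend on $p$.
\end{lem}

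\begin{proof}
We may assume that $T$ is smooth.
Take a log resolution $V\to X\times T$ of $\mfA_0,\dots,\mfA_s$, with divisor $D=\sum_iD_i$.
By generic smoothness, we may shrink $T$ so that $V$ and all non-empty intersections of the $D_i$ are smooth and surjective over $T$.
Then the $D_i$ cut out a simple normal crossing divisor on each fiber $V_p$, and the same intersections are non-empty for every $p$.
The dense open subset $V_p\setminus D$ of $V_p$ maps to $X$ by an open immersion, so $V_p\to X$ is birational.
Finally, $K_{V/X\times T}$ restricts to $K_{V_p/X}$, and $\mfA_j\mcO_V$ restricts to $\mfA_{j,p}\mcO_{V_p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
It is enough to prove the following for every $T$, $\mfA$ and $W$.
\begin{itemize}
\item[$(*)$] The function $\mu$ is constant on a dense Zariski open subset of $T$, and this constant is the maximum of $\mu$.
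\end{itemize}
Indeed, let $\alpha\in\mbR$, and let $T'$ be an irreducible component of the Zariski closure of $\{\mu\le\alpha\}$.
Every dense open subset of $T'$ meets $\{\mu\le\alpha\}$, so $(*)$ applied to $T'$ gives $\mu\le\alpha$ on $T'$.
Thus $\{\mu\le\alpha\}$ is closed.

If some $\mfA_j$ is zero, then $\mu=-\infty$ everywhere.
Otherwise, take $T^\circ$ as in Lemma \ref{lem:generic}.
By \eqref{eq:mld}, $\mu$ is constant on $T^\circ$, and $(*)$ reduces to the inequality
\begin{equation}\label{eq:goal}
\mu(p)\le a(k)-\sum_{j=1}^sr_jm_j(k)
\end{equation}
for every $p\in T$ and every $k$ that is admissible over $T^\circ$.
Fix such $p$ and $k$, and put $m_j:=m_j(k)$.
We may assume that all $\mfA_{j,p}$ are non-zero, since otherwise $\mu(p)=-\infty$.

Choose a sequence $p_\nu\in T^\circ$ converging to $p$.
Lemma \ref{lem:tojets}, applied to the ideal sheaves $\mfA_{j,p_\nu}$ and to $k$, gives points $y_\nu\in Y$ over $W_{p_\nu}$.
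Since $Y\to X$ and $W\to T$ are proper, after passing to a subsequence we may assume that $y_\nu$ converges to a point $y$, and that all $y_\nu$ lie in one chart $B/G$ centered at $y$.
In this chart, the lemma provides elements $g_\nu\in G$ and tuples $u_\nu\in J$.
As $G$ is finite, we may assume that $g_\nu=g$ for all $\nu$.

Let $\mcC\subset\Omega\times T$ be the family of contact loci for $g$ and $m$ given by (C2).
We have
\[
u_\nu\in\mcC_{p_\nu},\qquad\codim_{u_\nu}\mcC_{p_\nu}\le a(k)-|w|,\qquad b(u_\nu)\to0,
\]
the last because $b(u_\nu)$ maps to $y_\nu$.
By (C3), these properties persist when $u_\nu$ is replaced by $\lambda_\nu\cdot u_\nu$.
Taking each $\lambda_\nu>0$ small enough, we may therefore assume that $u_\nu\to0$ in $J$.

Since $\mcC$ is closed, it contains the limit $(0,p)$ of the points $(u_\nu,p_\nu)$.
The local dimension of the fibers of a holomorphic map is upper semi-continuous on the source \cite[Section 3.4]{Fis}.
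Applying this to $\mcC\to T$, we obtain
\[
\codim_0\mcC_p\le a(k)-|w|.
\]
Lemma \ref{lem:fromjets}, applied to the ideal sheaves $\mfA_{j,p}$, now gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The effective $\mbR$-Cartier divisors supported in the support of $\Delta$ form a rational polyhedral cone.
Hence $\Delta=\sum_i\delta_i\Delta_i$ with effective Cartier divisors $\Delta_i$ and real numbers $\delta_i>0$.
Replacing $\Delta$ by the additional factor $\prod_i\mcO_X(-\Delta_i)^{\delta_i}$ changes no log discrepancy, so we may assume $\Delta=0$.

For (i), apply Theorem \ref{thm:general} with $T=X$, with $W$ the diagonal, and with $\mfA$ the pullback of $\mfa$ by the first projection.
For (ii), apply it with $W=\{x\}\times T$.
\end{proof}

\end{document}
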